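# N-extended Supersymmetry and Massless Spinning Particles in Arbitrary Gravitational Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, for every $N$, a local and generally covariant action for a massless spinning particle with gauged $N$-extended worldline supersymmetry and local $O(N)$ invariance in an arbitrary space-time of dimension $d\le5$. For $N>2$ such actions were known only on conformally flat backgrounds. The new action differs from the minimal one by a term proportional to the Weyl tensor. This term involves an auxiliary null vector which is pure gauge, so the metric is the only background field. We also show that the result is sharp for $N>2$ among couplings without dimensionful constants. The Weyl tensor must vanish if $d\ge6$, and also if $d=4,5$ and the auxiliary vector is omitted.

## 1 Introduction

A massless particle of spin $N/2$ has a pseudoclassical description, due to Gershun and Tkach [1] and to Howe et al. [2], in which $N$ worldline supersymmetries and the group $O(N)$ are gauged. For $N\le2$ this model can be coupled to any metric. For $N>2$ it was argued in [2] that space-time has to be flat. Kuzenko and Yarevskaya [3], starting from Siegel's conformal formulation [4], showed that constant curvature is allowed. Bastianelli, Corradini and Latini [5] then extended the model to all conformally flat spaces. To our knowledge, this is the largest class of backgrounds on which the action has been constructed for general $N$.

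A non-zero Weyl tensor has been reached in two related settings. For $N=4$, Bonezzi, Meyer and Sachs [6] found a BRST operator which is nilpotent on Einstein spaces after a restriction of the space of states. For massive bodies, Bonocore, Kulesza and Pirsch [7] used non-minimal couplings to obtain supersymmetric Hamiltonians to first order in the curvature, or to third order in the spin.

In the present paper we establish two results for the classical massless model.

**(I)** For $d=3,4,5$, any $N$ and any metric, there is a local covariant action invariant under reparametrizations, local $O(N)$ transformations and local $N$-extended supersymmetry. It contains one extra worldline variable, a null vector $W^a(\tau)$, which a further gauge symmetry shifts arbitrarily. On conformally flat backgrounds $W$ drops out and the action is that of [3, 5].

**(II)** Let $N>2$, and allow arbitrary non-minimal and higher-derivative couplings of the class defined in section 4. If $d\ge6$, the gauge symmetries in (I) can be maintained only when the Weyl tensor vanishes. The same is true for $d=4,5$ if the action does not contain $W$.

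Let us first recall what happens in Minkowski space. The Lagrangian is

$$
L_0=p\cdot\dot x+\frac i2\psi_i\cdot\dot\psi_i-\frac e2p^2-i\lambda_i\,p\cdot\psi_i-\frac i2f_{ij}\,\psi_i\cdot\psi_j , \tag{1.1}
$$

where $\psi_i^a$ and $\lambda_i$, $i=1,\dots,N$, are anticommuting. Choose a null vector $W$ with $W\cdot p\ne0$ and set

$$
\alpha_i=\frac{W\cdot\psi_i}{W\cdot p},\qquad {\cal D}\alpha_i=\dot\alpha_i-f_{ij}\alpha_j . \tag{1.2}
$$

In the variables

$$
\tilde x=x+i\alpha_i\psi_i,\quad \tilde\psi_i=\psi_i-\alpha_ip,\quad \tilde\lambda_i=\lambda_i+{\cal D}\alpha_i,\quad \tilde e=e+2i\lambda_i\alpha_i+i({\cal D}\alpha_i)\alpha_i \tag{1.3}
$$

the action keeps its form, $W\cdot\tilde\psi_i=0$, and $\alpha_i$ disappears. Supersymmetry becomes a shift of $\alpha_i$ combined with a motion of $\tilde x$ along $p$. Supersymmetry-invariant variables are familiar from twistor formulations [8].

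A change of $W$ displaces $\tilde x$ by an amount linear in the spin. This is a Wigner translation. It is a gauge invariance of the free massless particle [9, 10], and is in general broken by interactions [9]; a massive counterpart is the spin gauge symmetry of [11].

Our construction rests on the observation that the breaking by gravity is quadratic in the spin tensor. For $d\le5$ every such expression is a combination of the constraints, and can be absorbed in the variation of the gauge fields. Absorbing a curvature term in $f_{ij}$ is the device used in [3] for constant curvature. Here it is applied to the Weyl tensor.

Section 2 gives the exact supersymmetry variation of the minimally coupled action. Result (I) is derived in section 3 and result (II) in section 4. The conclusion discusses their scope, and the appendix proves the identity for the spin tensor.

## 2 Minimally coupled model

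We take $d\ge3$ and the mostly plus signature, and refer all vectors to an orthonormal frame. Let $D$ be the covariant derivative along the worldline and $\Delta$ the covariant variation:

$$
\Delta V^a=\delta V^a+\delta x^m\omega_m{}^a{}_bV^b,\qquad [\Delta,D]V^a=R^a{}_{bcd}V^b\delta x^c\dot x^d .
$$

The sign $\doteq$ denotes equality up to a total $\tau$-derivative. With

$$
Q_i=p\cdot\psi_i,\qquad J_{ij}=i\psi_i\cdot\psi_j,\qquad S^{ab}=i\psi_i^a\psi_i^b , \tag{2.1}
$$

the minimal Lagrangian is

$$
L_0=L_{\rm kin}-\frac e2p^2-i\lambda_iQ_i-\frac12f_{ij}J_{ij},\qquad L_{\rm kin}=p\cdot\dot x+\frac i2\psi_i\cdot D\psi_i . \tag{2.2}
$$

Elimination of $p$ gives Eq. (3.10) of [3]. For any variation,

$$
\delta L_{\rm kin}\doteq\Delta p\cdot\dot x-Dp\cdot\delta x+i\Delta\psi_i\cdot D\psi_i+\frac12R_{abcd}S^{ab}\delta x^c\dot x^d . \tag{2.3}
$$

We split the curvature into the Weyl tensor $C$ and the Schouten tensor $\rho$,

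$$
R_{abcd}=C_{abcd}+\eta_{ac}\rho_{bd}-\eta_{ad}\rho_{bc}-\eta_{bc}\rho_{ad}+\eta_{bd}\rho_{ac} . \tag{2.4}
$$

For arbitrary odd functions $\alpha_i(\tau)$ put $v=i\alpha_i\psi_i$ and $\mu_i=\rho_{ab}\psi_i^av^b$. Define the transformation $\delta_\alpha$ by

$$
\begin{aligned}
&\delta x=v,\qquad \Delta\psi_i=-\alpha_ip,\qquad \Delta p=i\psi_i\mu_i,\\
&\delta e=2i\lambda_i\alpha_i,\qquad \delta\lambda_i={\cal D}\alpha_i+e\mu_i,\\
&\delta f_{ij}=2i\big(\alpha_{[i}\psi_{j]}^a\rho_{ab}\dot x^b-\lambda_{[i}\mu_{j]}\big),
\end{aligned} \tag{2.5}
$$

where antisymmetrization has weight one.

The Schouten part of the last term in (2.3) equals $v_aS^{ab}\rho_{bc}\dot x^c-\dot x_aS^{ab}\rho_{bc}v^c$. The second piece cancels $\Delta p\cdot\dot x$. Since $v\cdot\psi_j=\alpha_iJ_{ij}$, we obtain

$$
\delta_\alpha L_{\rm kin}\doteq i\dot\alpha_iQ_i+i\alpha_i\psi_j^a\rho_{ab}\dot x^b\,J_{ij}+\frac12C_{abcd}S^{ab}v^c\dot x^d . \tag{2.6}
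$$

The constraints vary as

$$
\delta p^2=2iQ_i\mu_i,\qquad \delta Q_i=J_{ij}\mu_j-\alpha_ip^2,\qquad \delta J_{ij}=-i(\alpha_iQ_j-\alpha_jQ_i). \tag{2.7}
$$

The terms proportional to $p^2$, $Q_i$ and $J_{ij}$ are cancelled by $\delta e$, $\delta\lambda_i$ and $\delta f_{ij}$ respectively, and we are left with

$$
\delta_\alpha L_0\doteq\frac12C_{abcd}S^{ab}v^c\dot x^d . \tag{2.8}
$$

For $C=0$ this is the invariance found in [3, 5]. If the $\rho$-dependent terms are omitted from (2.5), the same computation gives (2.8) with $R_{abcd}$ in place of $C_{abcd}$.

## 3 Massless spinning particle model in an arbitrary background

We add to the variables a vector $W^a(\tau)$ subject to

$$
W^2=0,\qquad W\cdot p\neq0 , \tag{3.1}
$$

and extend (2.5) by $\Delta W=0$. Write $z=(x,p,\psi,W,e,\lambda,f)$. For fixed functions $\alpha_i(\tau)$, let

$$
z_u=\exp(u\delta_\alpha)\,z,\qquad 0\le u\le1 .
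$$

Each application of $\delta_\alpha$ brings a factor $\alpha_i$ or $\dot\alpha_i$, so the series terminates. Since $\Delta v=-i\alpha_i\alpha_ip=0$, the point $x_u=\exp_x(uv)$ moves along a geodesic, and $v_u$, $W_u$ are parallel along it.

We now fix $\alpha_i$ in terms of the fields by requiring

$$
(W\cdot\psi_i)_{u=1}=0 . \tag{3.2}
$$

The left-hand side is $W\cdot\psi_i-\alpha_i\,W\cdot p$ plus terms of degree at least five in $\psi$ and $\alpha$. It contains no $\tau$-derivatives. Hence (3.2) has a unique solution, found by finitely many iterations, and $\alpha_i=W\cdot\psi_i/W\cdot p+O(\psi^5)$.

Our Lagrangian is

$$
\boxed{\,L=L_0+\frac12\int_0^1du\,\big(C_{abcd}S^{ab}v^c\dot x^d\big)_u\,} \tag{3.3}
$$

Here $\dot x_u$ is the full $\tau$-derivative of $x_u$. The new term is linear in $\dot x$, $Dp$, $D\psi$ and $DW$. It is a polynomial in $p$, $\psi$, $W$, $(W\cdot p)^{-1}$, the curvature and its covariant derivatives. Using $\Delta S^{ab}=v^ap^b-p^av^b$, we find its leading part:

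$$
L=L_0+\frac12C_{abcd}\big(S^{ab}-p^av^b\big)v^c\dot x^d+O(\psi^6),\qquad v^a=\frac{W_bS^{ba}}{W\cdot p}+O(\psi^6). \tag{3.4}
$$

The new term is a pulled-back one-form, so reparametrization invariance is manifest. Local $O(N)$ invariance holds because $x_u$, $S_u$ and $v_u$ are singlets. If $C=0$, then $L=L_0$.

To find the remaining symmetries, integrate (2.8) over $u$. This gives

$$
L\doteq L_0(\tilde z),\qquad \tilde z\equiv z_{u=1}, \tag{3.5}
$$

where $\tilde z$ lies on the surface

$$
W^2=0,\qquad W\cdot\psi_i=0 . \tag{3.6}
$$

The change of variables $z\mapsto(\tilde z,\alpha)$ is local. It has the local inverse $z=\exp(-\delta_\alpha)\tilde z$, because the solution of (3.2) is unique. In the new variables the action is the minimal one restricted to (3.6), and it does not depend on $\alpha$. We drop the tildes in Eqs. (3.7)–(3.11).

From now on let $d\le5$. It is shown in the appendix that on the surface (3.6)

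$$
S^{ab}S^{cd}=X_i^{abcd}\,Q_i+Y_{ij}^{abcd}\,J_{ij}, \tag{3.7}
$$

with $X$ and $Y$ polynomial in $\psi$, $p$, $W$ and $(W\cdot p)^{-1}$. Therefore any term in $\delta L_0$ containing two factors of $S$ can be cancelled by additional variations of $\lambda_i$ and $f_{ij}$. We use this twice.

First, let $b^a(\tau)$ be any vector orthogonal to $W$, and define

$$
\delta_b:\qquad \Delta W=b,\quad\text{together with }\delta_\gamma\text{ of (2.5)},\qquad \gamma_i=\frac{b\cdot\psi_i}{W\cdot p}. \tag{3.8}
$$

This preserves (3.6), since $\delta(W\cdot\psi_i)=b\cdot\psi_i-\gamma_i\,W\cdot p=0$. The displacement of the worldline is $\delta x^c=b_kS^{kc}/W\cdot p$, so (2.8) gives

$$
\delta_bL_0\doteq\frac{C_{abcd}\,S^{ab}\,b_kS^{kc}\,\dot x^d}{2\,W\cdot p}. \tag{3.9}
$$

By (3.7) this can be cancelled. We include the compensating variations in $\delta_b$, which then is an exact symmetry.

Second, for an even function $\xi(\tau)$ put $q_c=\frac12\xi R_{abcd}S^{ab}p^d$ and define

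$$
\delta_\xi:\qquad \delta x=\xi p,\quad \Delta p=q,\quad \Delta\psi_i=-\frac{q\cdot\psi_i}{W\cdot p}\,W,\quad \Delta W=0,\quad \delta e=\dot\xi . \tag{3.10}
$$

This preserves (3.6) and leaves $p^2$, $Q_i$ and $J_{ij}$ unchanged. In (2.3) the first and last terms cancel, and the second is cancelled by $\delta e$. In the third we use $W\cdot D\psi_i=-DW\cdot\psi_i$, and get

$$
\delta_\xi L_0\doteq\frac{q_aS^{ab}DW_b}{W\cdot p}. \tag{3.11}
$$

As $q$ is proportional to $S$, this is also cancelled by (3.7). So $\delta_\xi$, completed in the same way, is an exact symmetry. In both cases the compensating variations are proportional to the curvature.

It follows that the action (3.3) is invariant under

$$
\delta\alpha_i=-\epsilon_i,\qquad \delta\tilde z=\delta_\xi\tilde z\quad\text{with }\xi=i\epsilon_i\alpha_i , \tag{3.12}
$$

for arbitrary odd functions $\epsilon_i(\tau)$, and under

$$
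\delta\alpha_i=\gamma_i,\qquad \delta\tilde z=(\delta_b+\delta_\xi)\tilde z\quad\text{with }\xi=i\gamma_i\alpha_i . \tag{3.13}
$$

On $x$, $p$, $\psi$ and $W$, the commutator of two transformations (3.12) is $\delta_\xi$ with $\xi=2i\epsilon_{1i}\epsilon_{2i}$. This is the $N$-extended supersymmetry algebra, with no curvature corrections to its structure constants.

Let us identify these transformations in flat space, where $\tilde z$ is given by (1.3). Applying $\delta_\epsilon$ of (2.5) to (1.2) and (1.3) gives

$$
\delta\alpha_i=-\epsilon_i,\qquad \delta\tilde x=i\epsilon_i\alpha_i\,p,\qquad \delta\tilde\psi_i=\delta\tilde\lambda_i=0,\qquad \delta\tilde e=\partial_\tau(i\epsilon_i\alpha_i),
$$

which is (3.12). Applying $\Delta W=b$ alone gives $\delta\alpha_i=\gamma_i$ and

$$
\delta\tilde x=i\gamma_i\tilde\psi_i+i\gamma_i\alpha_i\,p,\quad \delta\tilde\psi_i=-\gamma_ip,\quad \delta\tilde\lambda_i={\cal D}\gamma_i,\quad \delta\tilde e=2i\tilde\lambda_i\gamma_i+\partial_\tau(i\gamma_i\alpha_i),
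$$

which is (3.13). Thus, in the original variables, (3.12) is the standard local supersymmetry and (3.13) is an arbitrary shift of $W$, each corrected by curvature terms. This proves (I).

We next derive the equations of motion, in the gauge $\alpha_i=0$. Imposing $W\cdot\psi_i=0$ with a term $-i\nu_i\,W\cdot\psi_i$, we find from (2.3) the constraints $p^2=Q_i=J_{ij}=0$ and

$$
\dot x=ep+i\lambda_i\psi_i,\qquad Dp_c=\frac12R_{abcd}S^{ab}\dot x^d,\qquad D\psi_i=f_{ij}\psi_j-\lambda_ip-\nu_iW . \tag{3.14}
$$

Conservation of $W\cdot\psi_i$ and $Q_i$ fixes

$$
\lambda_i=\frac{DW\cdot\psi_i}{W\cdot p},\qquad \nu_i=\frac{Dp\cdot\psi_i}{W\cdot p}.
$$

By (3.7), $\nu_i\psi_i=0$ and $p\cdot Dp=0$. The first relation shows that the equation for $W$ holds identically, and the second that $p^2=0$ is conserved. Hence $W$, $e$ and $f_{ij}$ are arbitrary, and the initial data are the same as in flat space.

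In terms of $\Sigma^{ab}=-S^{ab}$, Eqs. (3.14) give the Mathisson–Papapetrou equations

$$
Dp_a=-\frac12R_{abcd}\,\dot x^b\Sigma^{cd},\qquad D\Sigma^{ab}=p^a\dot x^b-p^b\dot x^a . \tag{3.15}
$$

Choose $W=U-U^2p/(2U\cdot p)$, where $U^a(x)$ is a time-like vector field. Using (3.7) once more, we get

$$
\dot x^a=e\Big(p^a+\frac{\Sigma^{ab}p^c\nabla_cU_b}{U\cdot p}\Big),\qquad Dp_a=-\frac e2R_{abcd}\,p^b\Sigma^{cd}. \tag{3.16}
$$

These have the form of the gravitational spin Hall equations [12], as written in Eq. (2.17) of [13]; a bosonic Lagrangian for such rays is given in [14]. In wave optics they hold to first order in the wavelength. In our model they are exact, and the observer $U$ is a choice of gauge.

We can now explain why there is no conflict with [2, 5]. Those papers keep the kinetic term of (2.2), and the Weyl tensor then obstructs closure of the constraint algebra. In (3.3) the kinetic term itself is deformed.

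A shift symmetry of $\alpha_i$ can be obtained in any dimension, by replacing $W$ in (3.2) with a fixed field $U(x)$. That is the Stueckelberg trick, and the resulting theory depends on $U$. What is special to $d\le5$ is the symmetry (3.13), which removes this dependence.

## 4 Restrictions on the background

We first specify the class of couplings. Let $\hbar$ and $\ell$ be units of action and length, and assign the dimensions

$$
[p]=[W]^{-1}=\frac\hbar\ell,\quad [\psi]=\hbar^{1/2},\quad [e]=\frac{\ell^2}{\hbar\tau},\quad [\lambda]=\frac{\ell}{\hbar^{1/2}\tau},\quad [f]=\frac1\tau,\quad [L]=\frac\hbar\tau .
$$

We call an expression *natural* if it is a polynomial in the following quantities:

- the curvature and its covariant derivatives;
- $\dot x,p,\psi,W,e,\lambda,f$ and their covariant $\tau$-derivatives of any order;
- $e^{-1}$ and $(W\cdot p)^{-1}$.

Lorentz indices may be contracted with $\eta_{ab}$ or the Levi-Civita tensor, and $O(N)$ indices with $\delta_{ij}$. The coefficients must be pure numbers.

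Consider $L=L_0+L_1$, where $L_1$ is natural and each of its terms contains the curvature. We call $L$ *consistent* on a given background if the action is invariant under $\delta^{(0)}+\delta^{(1)}$ for arbitrary $\alpha_i(\tau)$ and $b(\tau)\perp W$. Here $\delta^{(0)}$ is

$$
\begin{aligned}
&\delta x=i\alpha_i\psi_i,\quad \Delta\psi_i=-\alpha_ip,\quad \Delta p=0,\quad \Delta W=b,\\
&\delta e=2i\lambda_i\alpha_i,\quad \delta\lambda_i={\cal D}\alpha_i,\quad \delta f_{ij}=0 .
\end{aligned} \tag{4.1}
$$

The correction $\delta^{(1)}$ is natural, linear in the parameters and their derivatives, and contains the curvature in each term. The model of section 3 is consistent in this sense, and so is $L_0$ when $C=0$.

To prove (II), we evaluate the variation of the action on special configurations. They satisfy

$$
p^2=Q_i=J_{ij}=f_{ij}=0,\qquad Dp=0,\qquad D\psi_i=-\lambda_ip,\qquad \dot x=ep+i\lambda_i\psi_i . \tag{4.2}
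$$

Invariance is an identity polynomial in $\psi$, $\lambda$, $W$, $(W\cdot p)^{-1}$ and the parameters, so these may be taken complex. The momentum and the body of $x$ stay real. Configurations (4.2) solve all the equations of $L_0$ except that for $x$, which fails by a curvature term. Hence $\delta^{(1)}$ contributes only terms at least quadratic in the curvature.

Now rescale $(\psi,\lambda,\alpha)\to t\,(\psi,\lambda,\alpha)$ and $e\to t^2e$, keeping $b$ and the initial values of $x$, $p$, $W$ fixed. As $t\to0$ the worldline shrinks to a point $x_0$. By dimensional analysis, a term whose curvature factors have total dimension $\ell^{-k}$ is $O(t^{2+2k})$. The order $t^6$ therefore consists of the terms linear in the undifferentiated tensor $R_{abcd}(x_0)$.

At this order we may work in flat space with a constant $R_{abcd}$. By the remark after (2.8), consistency requires

$$
\int d\tau\Big(\frac12R_{abcd}S^{ab}\delta x^c\dot x^d+\delta^{(0)}L_1\Big)=0 \tag{4.3}
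$$

for compactly supported parameters. Below, $R(a,b,c,d)$ denotes the contraction of the curvature with four vectors. We use null frames $p,W,m_j,\bar m_j,\dots$ with $W\cdot p=1$ and $m_j\cdot\bar m_k=\delta_{jk}$, all other products of these vectors being zero.

**The case $d\ge6$.** Two pairs $m_j,\bar m_j$ are available. Take constant independent Grassmann generators $\theta_i,\zeta_i$ and arbitrary functions $e$, $g_1$, $g_2$. Set

$$
\begin{aligned}
&\psi_i=\theta_im_1+\zeta_im_2,\qquad \lambda_i=g_1\theta_i+g_2\zeta_i,\\
&Dp=D\bar m_j=0,\qquad Dm_j=-g_jp,\qquad DW=g_1\bar m_1+g_2\bar m_2 .
\end{aligned} \tag{4.4}
$$

With $\sigma=i\theta_i\zeta_i$, the conditions (4.2) hold provided

$$
\dot x=ep+\sigma(g_1m_2-g_2m_1),
$$

and $S^{ab}=\sigma(m_1^am_2^b-m_2^am_1^b)$. Note that $\sigma^3\neq0$ precisely when $N>2$.

On (4.4), the relevant part of $L_1$ is a sum of monomials. Each contains one frame component of $R$, a power $\sigma^s$, $n_j$ factors $g_j$, a power of $e$, and $n_0$ derivatives acting on $e$ and $g_j$. Put $n=n_0+n_1+n_2$. The dimension in $\tau$ makes the total degree in $e$ equal to $1-n$. The order $t^6$ then gives $s=2+n$.

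The configuration is unchanged under

$$
m_1\to cm_1,\qquad \bar m_1\to c^{-1}\bar m_1,\qquad \theta_i\to c^{-1}\theta_i,\qquad g_1\to cg_1,
$$

and under the analogous rescaling of $m_2,\bar m_2,\zeta_i,g_2$. So the component of $R$ has weight $s-n_j$ in $m_j$. The two weights add up to $4+n+n_0$, while for a four-index tensor their sum is at most four. Hence $n=0$, and

$$
L_1=\kappa\,e\,\sigma^2A,\qquad A=R(m_1,m_2,m_1,m_2), \tag{4.5}
$$

for some number $\kappa$.

Choose the parameters $b=\varphi\,\bar m_1$ and $\alpha_i=\varphi\,\theta_i$, with $\varphi(\tau)$ arbitrary. Then (4.1) maps the family (4.4) into itself:

$$
\delta x=\varphi\sigma m_2,\quad \Delta m_1=-\varphi p,\quad \Delta W=\varphi\bar m_1,\quad \delta g_1=\dot\varphi,\quad \delta e=-2\varphi\sigma g_2 .
$$

Put $B=R(m_1,m_2,m_2,p)$, so that $\delta A=2\varphi B$. The two terms in (4.3) are

$$
\varphi\sigma^2\,(eB+\sigma g_2A)\qquad\text{and}\qquad 2\kappa\varphi\sigma^2\,(eB-\sigma g_2A).
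$$

For $N>2$ their sum vanishes only if

$$
(1+2\kappa)B=0,\qquad (1-2\kappa)A=0 . \tag{4.6}
$$

Whatever $\kappa$ is, either $A$ vanishes for all initial frames of a given orientation, or $B$ does. As a check, for $N=2$ only the first condition arises. Its solution $\kappa=-\frac12$ corresponds to $L_1=-\frac e8R_{abcd}S^{ab}S^{cd}$, the known quartic coupling (see Eq. (2.23) of [5]).

**The case $d\ge4$, with $L_1$ independent of $W$.** Take a parallel frame and

$$
\psi_i=\theta_im_1+\zeta_i(\tau)\,p,\qquad \lambda_i=-\dot\zeta_i , \tag{4.7}
$$

with constant $\theta_i$. Now $S^{ab}=\sigma(m_1^ap^b-p^am_1^b)$, again with $\sigma=i\theta_i\zeta_i$. The transformation (4.1) with $b=0$ preserves this family, with $\delta\zeta_i=-\alpha_i$.

Consider a monomial of $L_1$ with $n_\theta$ factors $\theta$, $n_\zeta$ factors $\zeta$, $n_p$ vectors $p$ and $n$ derivatives, where $\lambda$ counts as a differentiated $\zeta$. Its degree in $e$ is $1-n$. Since $[\zeta]=\ell\hbar^{-1/2}$, the dimension in $\ell$ gives $n_p=n_\zeta-2n$. On the other hand, every undifferentiated $\zeta$ comes with a vector $p$, so $n_p\ge n_\zeta-n$. Hence $n=0$ and $n_p=n_\zeta$.

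The order $t^6$ now gives $n_\theta+n_p=4$. The component of $R$ has weight $n_\theta$ in $m_1$ and weight $n_p$ in $p$, so each of its four slots holds $m_1$ or $p$. Therefore

$$
L_1=\kappa'\,e\,\sigma^2E,\qquad E=R(m_1,p,m_1,p). \tag{4.8}
$$

Let $\alpha_1$ and $\lambda_2$ be the only non-zero components of $\alpha_i$ and $\lambda_i$, and put $\theta_1=0$. Then $\delta e=\delta\sigma=0$, so (4.8) does not vary. Condition (4.3) reduces to

$$
E\int d\tau\;\sigma\,\alpha_1\zeta_1\lambda_2\theta_2=0 . \tag{4.9}
$$

For $N>2$ the term $i\theta_3\zeta_3$ in $\sigma$ makes the integral non-zero for suitable $\alpha_1$ and $\lambda_2$. Thus $E=0$ in all frames.

It remains to pass from these components to the Weyl tensor. The vectors entering each of $A$, $B$ and $E$ are null and mutually orthogonal. By (2.4), these are components of $C$. None of them is identically zero on Weyl tensors. Indeed, they are non-zero on the following symmetric products, which are traceless and obey the cyclic identity:

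$$
(\bar m_1\wedge\bar m_2)^2,\qquad (\bar m_1\wedge\bar m_2)\odot(\bar m_2\wedge W),\qquad (\bar m_1\wedge W)^2 .
$$

So the real Weyl tensors for which one of these components vanishes in all frames of a given orientation form a proper subspace, invariant under the connected Lorentz group. For $d\ge4$ the real Weyl tensors form an irreducible representation of this group, and the subspace is zero. Hence $C(x_0)=0$. Since $x_0$ was arbitrary, this proves (II).

## 5 Conclusion

We have coupled the massless spinning particle with $N$-extended worldline supersymmetry to an arbitrary metric in dimensions $d\le5$. For $N>2$, the backgrounds that admit a consistent natural coupling are exactly the following.

| | without $W$ | with pure gauge $W$ |
|---|---|---|
| $d=3$ | all | all |
| $d=4,5$ | conformally flat | all |
| $d\ge6$ | conformally flat | conformally flat |

The negative statements do not cover couplings with dimensionful constants, non-polynomial dependence on the curvature, or further background fields.

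Like the construction of [3], ours is pseudoclassical. Identity (3.7) does not survive quantization as it stands, since in four dimensions the physical states have helicity $\pm N/2$. We therefore make no claim about consistent higher-spin field equations on general backgrounds. In odd dimensions the flat model with $N>2$ already has a global anomaly (see [15]), so $d=4$ is the case of main interest. It would be worthwhile to compute the quantum anomaly of the symmetry (3.13) there, and to see whether for $N=4$ it is related to the Einstein condition of [6].

## Appendix A The square of the spin tensor

Here we prove (3.7). The plane spanned by $p$ and $W$ has Gram determinant $-(W\cdot p)^2<0$. Its orthogonal complement is therefore Euclidean, of dimension $d-2$, with projector

$$
h^{ab}=\eta^{ab}-\frac{p^aW^b+W^ap^b}{W\cdot p}+\frac{p^2\,W^aW^b}{(W\cdot p)^2}. \tag{A.1}
$$

On the surface (3.6) the vectors

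$$
\chi_i=\psi_i-\frac{Q_i}{W\cdot p}\,W \tag{A.2}
$$

lie in this complement and satisfy $i\chi_i\cdot\chi_j=J_{ij}$. The tensor $s^{ab}=i\chi_i^a\chi_i^b$ differs from $S^{ab}$ by terms proportional to $Q_i$. Its matrix square is proportional to $J_{ij}$:

$$
r_{bd}\equiv s_{ab}\,s^a{}_d=-i\chi_{ib}\,J_{ij}\,\chi_{jd}. \tag{A.3}
$$

For $d-2\le3$ we have

$$
s_{ab}s_{cd}=h_{ac}k_{bd}-h_{ad}k_{bc}-h_{bc}k_{ad}+h_{bd}k_{ac},\qquad k_{ab}=r_{ab}-\frac14h_{ab}\,r^c{}_c . \tag{A.4}
$$

To check this for $d-2=3$, write $s_{ab}=\varepsilon_{abc}s^c$ in an orthonormal basis of the complement. Then $k_{ab}=\frac12h_{ab}\,s^cs_c-s_as_b$. The $1212$ component of (A.4) equals $s_3^2$ on both sides, and the $1213$ component equals $-s_2s_3$. The others follow by symmetry. The case $d-2=2$ is obtained by setting $s_1=s_2=0$, and for $d-2=1$ both sides vanish.

Equations (A.2)–(A.4) give (3.7) with explicit coefficients. For $d\ge6$ and $N\ge2$ the identity is false: the configuration (4.4) obeys all the constraints, but has $S^{ab}S^{cd}\ne0$.
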